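\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ien}{I^{(n)}}
\newcommand{\een}{E^{(n)}}
\newcommand{\len}{L^{(n)}}
\newcommand{\ton}{\tau^{(n)}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Internal length of the Bolthausen-Sznitman coalescent]
{The total internal length of the Bolthausen-Sznitman coalescent
by counting branches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kersting, Pardo and Siri-J\'egousse proved that the total internal length of
the Bolthausen-Sznitman $n$-coalescent is asymptotic in probability to
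$n/(\log n)^2$. We give a short proof that uses only the jump rates and the
orthogonality of martingale differences. It compares the length of a family of
branches with the number of its members, and it also gives convergence in mean
with a rate. The known consequences for the external length and for the number
of mutations follow.
\end{abstract}

\maketitle

\section{Introduction and main results}

A mutation observed in a genetic sample is carried by one individual if it
occurred on an external branch of the genealogical tree, and by several
individuals if it occurred on an internal branch. The amount of shared
variation in the sample is therefore governed by the total length of the
internal branches. We consider this length when the genealogy is the
Bolthausen-Sznitman coalescent \cite{BS98}, a coalescent with multiple
collisions \cite{Pit99,Sag99} which is used to model populations under strong
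selection.

For a sample of size $n\ge2$, this coalescent is the continuous time Markov
chain on partitions of $[n]=\{1,\dots,n\}$ which starts from singletons and in
which, when there are $b$ blocks, each set of $j$ blocks merges at rate
\begin{equation}\label{eq:rates}
\lambda_{b,j}=\frac{(j-2)!\,(b-j)!}{(b-1)!},\qquad 2\le j\le b.
\end{equation}
After $\ton\le n-1$ mergers only the block $[n]$ is left. Every other block
that appears along the way is called a \emph{branch}, and the \emph{length} of
a branch is the time during which it exists. The $n$ singletons are the
external branches and the other $\ton-1$ branches are internal. We write $\een$
and $\ien$ for the total lengths of the two kinds, and $\len=\een+\ien$.

Drmota, Iksanov, M\"ohle and R\"osler \cite[Theorem 5.2]{DIMR07} proved the
convergence in distribution
\begin{equation}\label{eq:len}
\frac{(\log n)^2}{n}\len-\log n-\log\log n\xrightarrow[n\to\infty]{d}Z,
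\end{equation}
where $\E[e^{i\theta Z}]=\exp(-\frac\pi2|\theta|+i\theta\log|\theta|)$.
Kersting, Pardo and Siri-J\'egousse \cite[Theorem 1.1]{KPS14} then showed that
$(\log n)^2\ien/n\to1$ in probability. Their proof starts from the random walk
coupling and the stable limit law for $\ton$ given in \cite{IM07}. It controls
the number of blocks through a functional limit theorem and an induction over
the scales $n/(\log n)^\gamma$, and reaches the internal branches through a
hypergeometric recursion.

Diehl and Kersting \cite[Theorem 3]{DK19} later obtained convergence in mean,
for a whole class of coalescents containing this one. They rely on general laws
of large numbers for functionals of the block-counting chain, which combine a
martingale estimate, the exclusion of large jumps and a Riemann approximation.
In another direction, Kersting, Siri-J\'egousse and Wences \cite{KSW21} used
random recursive trees to compute the first two moments of the total length of
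the branches of each size.

Our purpose is to give an elementary proof of the theorem of \cite{KPS14}. The
proof provides an error bound, which we do not claim to be optimal.

\begin{theo}\label{th:main}
As $n\to\infty$,
\[
\E\left|\frac{(\log n)^2}{n}\ien-1\right|
=O\Big(\frac1{\sqrt{\log n}}\Big).
\]
In particular,
\[
\frac{(\log n)^2}{n}\ien\xrightarrow[n\to\infty]{\P}1 .
\]
\end{theo}

Subtracting this limit from \eqref{eq:len}, we recover
\cite[Corollary 1.2]{KPS14} by Slutsky's lemma.

\begin{cor}\label{cor:ext}
With $Z$ as in \eqref{eq:len},
\[
\frac{(\log n)^2}{n}\een-\log n-\log\log n\xrightarrow[n\to\infty]{d}Z-1 .
\]
\end{cor}

The idea of the proof is the following. When $b$ blocks are present, each
branch ends at rate about $\log b$. This rate is close to $\log n$ until $b$ is
so small that the rest of the tree is negligible. Hence the total length of a
large family of branches is close to the number of its members divided by
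$\log n$. We use this fact twice. For the family of all branches, whose length
is close to $\ton$, it gives $\ton\approx n/\log n$. For the internal branches
it then gives $\ien\approx\ton/\log n$. We never have to estimate how many
blocks, internal or not, are present at a given moment, and large mergers need
no separate treatment.

Several ingredients have appeared before. The closest argument we know is the
fluid limit of Basdevant and Goldschmidt \cite{BG08} for the allele frequency
spectrum, whose drift computations use the harmonic rate \eqref{eq:one} below
and its closeness to $\log n$. Dhersin and M\"ohle \cite{DM13} showed that
finitely many external branches have asymptotically independent exponential
lengths with mean $1/\log n$. The comparison of $\len$ with $\ton$ goes back to
\cite{DIMR07}, and second moment bounds for martingales are used for
coalescents in \cite{BBL10,DK19}, among others. What we add is the direct
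comparison of lengths with counts in Proposition \ref{prop:count}. No result
from these papers is used in the proof of Theorem \ref{th:main}; the limit
\eqref{eq:len} is needed only for the statements on external branches.

Section \ref{sec:proofs} establishes this comparison and deduces Theorem
\ref{th:main} from it. Section \ref{sec:mut} translates the results into
numbers of mutations.

\section{Proofs}\label{sec:proofs}

\subsection{Lengths and counts}

In this section we drop the superscript $(n)$. Suppose that $b\ge2$ blocks are
present. By \eqref{eq:rates}, the rate of all mergers, the rate of those
involving a given block, and the rate of those involving two given blocks are,
respectively,
\begin{align}
\sum_{j=2}^b\binom bj\lambda_{b,j}
 &=\sum_{j=2}^b\frac{b}{j(j-1)}=b-1,\label{eq:zero}\\
\sum_{j=2}^b\binom{b-1}{j-1}\lambda_{b,j}
 &=\sum_{j=2}^b\frac1{j-1}=:h_b,\label{eq:one}\\
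\sum_{j=2}^b\binom{b-2}{j-2}\lambda_{b,j}
 &=\sum_{j=2}^b\frac1{b-1}=1.\label{eq:two}
\end{align}

For $0\le k<\tau$, let $X_k$ be the number of blocks after $k$ mergers, and let
$T_k$ be the waiting time from then until the next merger. Let $\cf_k$ be the
$\sigma$-field generated by the first $k$ mergers and their times. On the event
$\{k<\tau\}\in\cf_k$ and given $\cf_k$, the time $T_k$ is exponential with rate
$X_k-1$ and is independent of the set of blocks that merge next. Since $(X_k)$
visits each state at most once, every function $f\ge0$ satisfies
\begin{equation}\label{eq:occ}
\E\Big[\sum_{k<\tau}f(X_k)T_k\Big]
=\E\Big[\sum_{k<\tau}\frac{f(X_k)}{X_k-1}\Big]
\le\sum_{b=2}^n\frac{f(b)}{b-1}.
\end{equation}

We label the branches in order of appearance: the singleton $\{i\}$ has label
$i$, and for $1\le k<\tau$ the branch created by the $k$-th merger has label
$n+k$. The labels in use are thus $1,\dots,n+\tau-1$. For a deterministic finite
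set $A\subset\N$, let $N_A\le|A|$ be the number of branches with label in $A$,
and let $W_k$ be the number of them which are present after $k$ mergers. Put
\[
L_A=\sum_{k<\tau}W_kT_k
\qquad\text{and}\qquad
H_A=\sum_{k<\tau}h_{X_k}W_kT_k .
\]
Then $L_A$ is the total length of these branches, and $H_A$ is the same length
weighted by the rate at which a branch ends.

\begin{lem}\label{lem:mart}
For every finite $A\subset\N$,
\[
\E[H_A]=\E[N_A]
\qquad\text{and}\qquad
\E\big[(N_A-H_A)^2\big]\le|A|\,\big(1+\E[L_A]\big).
\]
\end{lem}

\begin{proof}
Let $J_k$ be the number of branches with label in $A$ that take part in the
$(k+1)$-th merger. Each branch ends in exactly one merger, so
$N_A=\sum_{k<\tau}J_k$ and
\[
N_A-H_A=\sum_{k=0}^{n-2}D_k,
\]
where $D_k=J_k-h_{X_k}W_kT_k$ for $k<\tau$ and $D_k=0$ otherwise. On
$\{k<\tau\}$, summing \eqref{eq:one} over the $W_k$ branches and \eqref{eq:two}
over their ordered pairs, and dividing by \eqref{eq:zero}, we get
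\[
\E[J_k\mid\cf_k]=\frac{h_{X_k}W_k}{X_k-1},
\qquad
\E[J_k(J_k-1)\mid\cf_k]=\frac{W_k(W_k-1)}{X_k-1}.
\]
Given $\cf_k$, the variable $h_{X_k}W_kT_k$ is independent of $J_k$, and both
its mean and its standard deviation equal $\E[J_k\mid\cf_k]$. Therefore
$\E[D_k\mid\cf_k]=0$ and, on $\{k<\tau\}$,
\begin{align*}
\E[D_k^2\mid\cf_k]
&=\Var(J_k\mid\cf_k)+\E[J_k\mid\cf_k]^2\\
&=\E[J_k^2\mid\cf_k]
\le\E\big[J_k+|A|\,W_kT_k\bigm|\cf_k\big].
\end{align*}
As $D_k$ is $\cf_{k+1}$-measurable, the $D_k$ are centered and orthogonal.
Summing over $k$ gives $\E[N_A-H_A]=0$ and
$\E[(N_A-H_A)^2]\le\E[N_A]+|A|\,\E[L_A]$.
\end{proof}

We now replace the weights $h_{X_k}$ by a constant. From here on we write
\[
h=h_n,\qquad a=\frac nh,\qquad \eps=\frac1{\sqrt h},
\]
and we recall that $\log n\le h\le1+\log n$.

\begin{prop}\label{prop:count}
There is $n_0$ such that, for all $n\ge n_0$ and all finite $A\subset\N$,
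\begin{equation}\label{eq:mean}
h\,\E[L_A]\le(1+\eps)\,\E[N_A]+\eps a .
\end{equation}
If moreover $|A|\ge a$, then
\begin{equation}\label{eq:count}
\E|hL_A-N_A|\le4\eps|A| .
\end{equation}
\end{prop}

\begin{proof}
Let $m=\lceil n/h^3\rceil$. The terms of $L_A$ with $X_k>m$ add up to at most
$H_A/h_m$. Since $W_k\le X_k$, \eqref{eq:occ} shows that the sum of the other
terms has mean at most $\sum_{b=2}^m b/(b-1)\le2m$. By Lemma \ref{lem:mart},
\[
h\,\E[L_A]\le\frac h{h_m}\,\E[N_A]+2mh .
\]
Now $h-h_m\le1+\log(n/m)\le1+3\log h$, so $h/h_m=1+o(\eps)$. Also
$2mh\sim2\eps^2a$. This proves \eqref{eq:mean} for large $n$.

Assume that $|A|\ge a$. Since $H_A\le hL_A$, Lemma \ref{lem:mart} and
\eqref{eq:mean} give
\[
\E|hL_A-H_A|=h\,\E[L_A]-\E[N_A]\le2\eps|A| .
\]
In particular $\E[L_A]\le3|A|/h$. For large $n$ we also have
$1\le a/h\le|A|/h$. Lemma \ref{lem:mart} then yields
$\E[(N_A-H_A)^2]\le4|A|^2/h$, whence $\E|H_A-N_A|\le2\eps|A|$. Adding the two
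bounds proves \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We first apply the proposition to the whole tree, in order to count the
mergers. The resulting law of large numbers is well known (see
\cite{GM05,IM07}).

\begin{lem}\label{lem:tau}
As $n\to\infty$, we have $\E|\tau-a|=O(\eps a)$.
\end{lem}

\begin{proof}
The total length $L=\sum_{k<\tau}X_kT_k$ satisfies
\[
L-\tau=\sum_{k<\tau}\big((X_k-1)T_k-1\big)+\sum_{k<\tau}T_k .
\]
The terms of the first sum are martingale differences with conditional variance
$1$, so this sum has second moment $\E[\tau]\le n$. By \eqref{eq:occ}, the
second sum has mean at most $h$. Thus $\E|L-\tau|\le\sqrt n+h$. On the other
hand, \eqref{eq:count} with $A=[2n]$ reads
\[
\E|hL-(n+\tau-1)|\le8\eps n .
\]
Since $n=ha$, we have the identity
\[
(h-1)(\tau-a)=h(\tau-L)+\big(hL-(n+\tau-1)\big)+(a-1).
\]
Each of the three terms on the right has mean absolute value $O(\eps n)$.
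Dividing by $h-1$ gives the claim.
\end{proof}

We turn to the internal branches. For $A=\{n+1,\dots,2n\}$ we have $L_A=I$ and
$N_A=\tau-1$. So \eqref{eq:mean} and Lemma \ref{lem:tau} give
\begin{equation}\label{eq:upper}
h\,\E[I]\le a+O(\eps a).
\end{equation}
For $B=\{n+1,\dots,n+\lceil a\rceil\}$ we have
$N_B=\min(\tau-1,\lceil a\rceil)$, and hence $|N_B-a|\le|\tau-a|+1$. So
\eqref{eq:count} and Lemma \ref{lem:tau} give
\begin{equation}\label{eq:lower}
\E|hL_B-a|=O(\eps a).
\end{equation}
Finally $L_B\le I$, and therefore
\[
|hI-a|\le(hI-hL_B)+|hL_B-a|\le(hI-a)+2\,|hL_B-a| .
\]
Taking expectations and using \eqref{eq:upper} and \eqref{eq:lower}, we obtain
$\E|hI-a|=O(\eps a)$, that is,
\[
\E\Big|\frac{h^2}{n}I-1\Big|=O(\eps).
\]
As $(\log n)^2/h^2=1+O(1/h)$, we may replace $h^2$ by $(\log n)^2$ in this
bound. Convergence in probability follows from Markov's inequality, and Theorem
\ref{th:main} is proved. \qed

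\section{Application to population genetics}\label{sec:mut}

Place mutations on the branches as a Poisson process with rate $\mu>0$ per unit
of length. Let $M_I^{(n)}$ and $M_E^{(n)}$ count those on internal and on
external branches. In the infinite sites model these are the mutations seen in
several individuals and in exactly one individual of the sample. We recover
\cite[Proposition 3.1]{KPS14}.

\begin{prop}
As $n\to\infty$, $(\log n)^2M_I^{(n)}/n$ converges to $\mu$ in mean and in
probability, and
\[
\frac{(\log n)^2}{n}M_E^{(n)}-\mu\log n-\mu\log\log n
\xrightarrow[n\to\infty]{d}\mu(Z-1).
\]
\end{prop}

\begin{proof}
Given the tree, the two counts are Poisson variables with means $\mu\ien$ and
$\mu\een$. By \eqref{eq:occ},
\[
\E\big[(M_I^{(n)}-\mu\ien)^2\big]+\E\big[(M_E^{(n)}-\mu\een)^2\big]
=\mu\,\E[\len]\le2\mu n .
\]
After multiplication by $(\log n)^2/n$, both differences thus tend to $0$ in
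mean. It remains to apply Theorem \ref{th:main} and Corollary \ref{cor:ext}.
\end{proof}

\end{document}
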